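\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{{\rm CF}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Classification and enumeration of cubical fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cubical fullerene is a cubulation of a closed $d$-manifold with three or four cubes around each face of codimension two. We classify them in every dimension. For $d\geq 3$, those on the sphere $S^d$ are in bijection with a class of decorated metric graphs, and the number with at most $N$ cubes is asymptotic to $c_dN^{3+\lceil d/2\rceil/d}$.
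\end{abstract}

\section{Introduction}

A {\it cubulation} $X$ of a closed connected $d$-manifold is a decomposition into unit $d$-cubes, glued along faces by isometries, in which every vertex link is a simplicial sphere. Different faces of one cube may be glued together. The {\it valence} of a face of codimension two is the number of cubes around it, counted with multiplicity. We call $X$ a {\it cubical fullerene} if every valence is $3$ or $4$. Equivalently, the piecewise flat metric on $X$ has non-negative curvature. Isomorphisms are not required to preserve orientation.

An ordinary fullerene is dual to a triangulation of $S^2$ with valences $5$ and $6$, so each vertex is either flat or has the least possible positive curvature. In dimension $d\geq 3$, the cube is the only regular polytope which offers the same choice, being the only one with dihedral angle $2\pi/m$ for an integer $m\geq 4$.

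\subsection{Dimension two}
Thurston \cite{thurston} identified the non-negatively curved tilings of $S^2$ by triangles or squares with orbits of vectors in Lorentzian Hermitian lattices. Engel and Smillie showed that the weighted counts of these tilings are coefficients of Eisenstein series \cite{es}, and went on to find the exact number of oriented fullerenes \cite{esg}; see Kat \cite{kat} for the unoriented count. For squares the leading Eisenstein series has weight $6$, so the number of cubical fullerenes on $S^2$ with at most $N$ squares has order $N^6$. Their dual graphs are the {\it octahedrites} of Deza and Shtogrin \cite{ds}.

These results rest on the deformation theory of flat cone spheres, in which the cone points move freely and the area is a Hermitian form. It is natural to ask what replaces Thurston's theorem when the singular set has positive dimension.

\subsection{Higher dimensions}
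Deza, Dutour, and Shtogrin \cite{dds} studied cubical fullerenes under the name of cubical complexes with short links. They determined the vertex links, which are the joins of boundaries of simplices, and pointed out that this characterizes the complexes only locally. Related characterizations of products of simplices are due to Wiemeler \cite{wiemeler} and to Yu and Masuda \cite{ym}.

On the metric side, Lebedeva, Matveev, Petrunin, and Shevchishin \cite{lmps} smoothed non-negatively curved polyhedral $3$-manifolds, which determines their topology. Orshanskiy \cite{orshanskiy} showed that a non-negatively curved polyhedral metric on $S^2\times S^2$ is a product. As far as we know, there has been no classification or count of the cubulations themselves for any $d\geq 3$, even on $S^3$.

\subsection{Main results}
The classification is by graphs, with one two-dimensional ingredient.

\begin{definition}
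A {\it monogon} is a disk tiled by unit squares in which every interior vertex has valence $3$ or $4$, and every boundary vertex lies in two squares, except for one which lies in a single square.

A {\it decorated graph} $G$ is a finite graph, with loops and multiple edges allowed, together with a positive integer length $\ell_e$ for each edge and a finite, possibly empty, set of monogons attached to each vertex. A monogon adds $2$ to the valence of its vertex. If $G$ is connected and has $m$ monogons, its {\it genus} is
$$g=|E|-|V|+1+2m.$$
We call $G$ {\it admissible} if it is connected, every vertex has valence at least $3$, and no edge separates off a component of genus one.
\end{definition}

\begin{definition}
Place one point on each edge of $G$ and one in each monogon. A vertex $v$ is {\it occupied} if the point of some edge is at $v$, or if the point of some monogon attached to $v$ is on the boundary of that monogon. Let
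$$X(G)\subset \prod_e\,[0,\ell_e]\times \prod_M M$$
be the cubical complex of placements in which every vertex is occupied.
\end{definition}

For instance, one vertex with $d+1$ loops gives the boundary of a box. We will see that for connected $G$ of genus $g\geq 3$, the complex $X(G)$ is a cubical fullerene on $S^{g-1}$. Our first theorem says that in dimension at least three there is nothing else.

\begin{theorem}\label{structure}
The universal cover of any cubical fullerene is isomorphic to a product
$$\R^k\times X_1\times\cdots\times X_r,$$
where each $X_i$ is either a cubical fullerene on $S^2$, or is $X(G)$ for an admissible decorated graph $G$ of genus at least $4$. In particular, every cubical fullerene is finitely covered by a product of circles and spheres.
\end{theorem}

The factors of the first kind are described by Thurston's theorem. Those of the second kind determine their graphs:

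\begin{theorem}\label{bijection}
For every $d\geq 3$, the map $G\mapsto X(G)$ is a bijection from isomorphism classes of admissible decorated graphs of genus $d+1$ to isomorphism classes of cubical fullerenes on $S^d$.
\end{theorem}

Monogons form four explicit families, so this gives an exact formula for the number $\CF_d(n)$ of cubical fullerenes on $S^d$ with $n$ cubes, see Theorem \ref{formula}. We have
$$\sum_n\CF_3(n)q^n=q^8+q^{14}+q^{18}+3q^{20}+2q^{22}+2q^{24}+q^{26}+q^{28}+\cdots.$$

\begin{theorem}\label{asymptotic}
For every $d\geq 3$ there is a constant $c_d>0$ such that
$$\sum_{n\leq N}\CF_d(n)\sim c_d\,N^{3+\lceil d/2\rceil/d}.$$
\end{theorem}

So the exponent falls from $6$ on $S^2$ to $11/3$ on $S^3$, and it equals $7/2$ in every even dimension $d\geq 4$. The constant $c_d$ is a finite sum of explicit Euclidean volumes.

The proof has two geometric steps. First, an immersed locally convex hypersurface with a sufficiently deep corner bounds a convex body (Proposition \ref{filling}). This is a cubical version of Hadamard's theorem, and the idea of pushing the hypersurface inward is Gromov's, see \cite{eschenburg}. Second, where such corners are absent, $X$ maps onto a square-tiled surface (Proposition \ref{surface}). These two steps produce the coordinates of $X$ in a product of intervals and surfaces.

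When $G$ has no monogons, $X(G)$ lies in the cube of continuous orientations of \cite{bby}, and its top cells are indexed by oriented cycle-rooted spanning forests, cf.~\cite{kenyon}. It is modeled on the spheres attached to nef partitions by Haase and Zharkov \cite{hz}. We do not use these works in the proofs.

\section{Convex hypersurfaces}

We begin with the local structure of a cubical fullerene.

\begin{definition}
Let $T$ be a finite set of {\it directions}, containing some disjoint subsets of size at least two, called {\it blocks}. A direction in no block is {\it free}. Put
$$C(T):=\{x\in[0,\infty)^T\,\big|\,\textstyle\min_{t\in b}x_t=0\textrm{ for every block }b\}.$$
A {\it convex manifold} is a compact space, glued from finitely many Euclidean boxes, in which each point $x$ has a neighborhood identified with a neighborhood of the origin in some $C(T)$. The {\it link} $\Lambda$ of $x$ is the simplicial complex of subsets of $T$ containing no block. The boundary consists of the points with a free direction, and a {\it corner} is a point with at least two.
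\end{definition}

A block of size two is a factor $\R$, and a block of size three is a cone of angle $3\pi/2$. By \cite[Sec.~2]{dds}, a simplicial sphere whose codimension two faces all have valence $3$ or $4$ is a join of boundaries of simplices. So cubical fullerenes are exactly the closed connected convex manifolds made of unit cubes.

Let $y$ be near $x$, with set of positive coordinates $Y$. Then each $t\in Y$ is replaced at $y$ by a block of size two, and each block $b$ is replaced by $b\setminus Y$, or disappears if $b\setminus Y$ is a singleton. In this sense directions and blocks {\it persist} from $x$ to nearby points.

For $L\subset T$, let $\Lambda[L]$ be the full subcomplex on $L$. It is a join of boundaries of simplices and a simplex, hence a ball or a sphere. It is disconnected only if $L$ is a block of size two.

\begin{definition}
A map of convex manifolds is a {\it convex immersion} if it is locally an isomorphism onto a set $\{x_t=0\textrm{ for }t\in L\}$.
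\end{definition}

When the target is closed, the codimension is $\sum_b\max(|L\cap b|-1,0)$. The fiber product of two convex immersions is again convexly immersed, since we may take the union of the two sets $L$.

We use the splitting theorem: a complete, locally compact length space of non-negative curvature which contains a line is isometric to a product with $\R$. See \cite[Ch.~10]{bbi} for this and other facts on Alexandrov spaces. The following consequence is standard, cf.~\cite{worner}.

\begin{lemma}\label{split}
A connected convex manifold $F$ with a corner has connected boundary.
\end{lemma}

\begin{proof}
Suppose $\partial F$ is a disjoint union of two nonempty closed sets. Glue a bi-infinite chain of copies of $F$, alternately along these two sets. The result is locally a product of boundaries of orthants and doubles of orthants, so it has non-negative curvature. It has two ends, so it contains a line and splits off $\R$. Hence the nonempty set of points whose tangent cone is the product of a Euclidean space and a cone of angle $\pi$ is a union of lines. But this set lies in the copies of $\partial F$, whose components are compact.
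\end{proof}

\begin{definition}
Let $X$ be a cubical fullerene of dimension $d$. A {\it convex hypersurface} is a closed connected manifold $\Sigma$ with a cooriented map to $X$, which is locally an isomorphism onto the boundary of an {\it inner region} $\{x_t=0\textrm{ for }t\in L\}$. Here $L$ is nonempty and meets each block at most once.

Let $J$ be the set of free directions of the inner region at $z\in\Sigma$. The {\it depth} of $z$ is $|J|$. The {\it facets} of $\Sigma$ are the components of the space of pairs $(z,j)$ with $j\in J$, and the {\it ridges} are the components of the space of pairs $(z,\{j,j'\})$ with $j\neq j'$ in $J$. They are convex manifolds, convexly immersed in $X$.

A {\it filling} of $\Sigma$ is a connected $d$-dimensional convex manifold $F$, convexly immersed in $X$, such that $\partial F=\Sigma$ and $F$ is the inner region near $\Sigma$.
\end{definition}

\begin{proposition}\label{filling}
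A convex hypersurface $\Sigma$ in the $(d-1)$-skeleton of $X$ which has a point of depth at least $3$ has a filling.
\end{proposition}

The hypothesis on depth is needed: a self-crossing closed geodesic on a square-tiled sphere has no filling.

\begin{proof}
We first observe that {\it every ridge has nonempty boundary}. If a ridge were closed, the facets containing it would have a boundary component without corners. By Lemma \ref{split} they would have no corners at all, so all of their ridges would be closed. Since $\Sigma$ is connected, its depth would be at most $2$ everywhere.

\smallskip
{\it Step 1: Pushing inward.} For small $u>0$, let $\Sigma_u$ be locally the boundary of $\{x_j\geq u\textrm{ for }j\in J\}$. So each facet moves inward at unit speed. A facet can lie in the skeleton of $X$ only when $u\in\Z$, and two opposite facets can meet only when $u\in\frac12\Z$. Hence the motion continues, with constant combinatorial type, up to the next time $u_0\in\frac12\Z$. As $u\to u_0$, the maps converge to a continuous map $\psi\colon\Sigma_u\to X$.

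We will show that either $\Sigma_u$ has a filling for $u$ just below $u_0$, or the limit is a convex hypersurface $\Sigma_{u_0}$ with a point of depth at least $3$, from which the motion continues in the same way. The volume of $\Sigma_{u_0}$ is a positive multiple of $2^{1-d}$, and it strictly decreases as the facets shrink. So the first alternative occurs eventually. Attaching the region swept out then gives a filling of $\Sigma$.

\smallskip
{\it Step 2: Sheets.} Fix $x\in X$ and a small open box $B=\{x_t<r\}$ about it, and let $u=u_0-\eps$ with $\eps\ll r$. A {\it sheet} at $x$ is a component of the preimage of $B$ in $\Sigma_u$. Each facet of a sheet lies in a level set $\{x_t=\eps\}$, with inner side $x_t<\eps$. Let $K$ be the nerve of the sheet, with a $k$-simplex for each component of the locus where $k+1$ facets meet. Then $K$ is connected and maps to the link $\Lambda$ of $x$, injectively on each simplex. We claim:
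\begin{equation}\label{full}
\begin{minipage}{0.85\textwidth}
The link in $K$ of a nonempty simplex $\tau$ maps isomorphically onto a full subcomplex of the link of its image.
\end{minipage}
\end{equation}

Indeed, the locus $R$ corresponding to $\tau$ is immersed with full dimension in the slice $\{x_t=\eps\textrm{ for }t\in\tau\}$ of $B$, and is locally cut out by inequalities $x_s\leq\eps$. So every path in the slice along which no coordinate increases lifts to $R$. Contracting along rays, we see that $R$ has a single point over the center of the slice. It follows that $R$ is embedded and closed under decreasing coordinates. The same holds for each facet of $R$. Therefore $R=\{x_s\leq\eps\textrm{ for }s\in N\}$, where $N$ indexes its facets. This proves (\ref{full}). In particular, $K$ is a manifold with boundary.

\smallskip
{\it Step 3: $K$ maps isomorphically onto a full subcomplex $\Lambda[L]$.} This is clear if $\dim K=0$. Suppose $\dim K\geq 2$, and let $\tau$ be a top simplex. For $a\in\tau$, the link of $\tau\setminus a$ is either $\{a\}$ or $\{a,a'\}$. Let $L(\tau)$ consist of $\tau$ and all such {\it partners} $a'$.

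For $a\neq b$ in $\tau$, the simplex $\tau\setminus\{a,b\}$ is nonempty. By (\ref{full}) its link is an edge, a path with two edges, a $3$-cycle, or a $4$-cycle. In each case, the vertices of this link are the endpoints of any one edge together with their partners. Hence $L(\tau)$ is the same for adjacent top simplices, and so equals a fixed set $L$.

The link of $a$ in $K$ contains $\tau\setminus a$ and the partners of its elements. It also contains $a'$ whenever $a'$ is adjacent to $a$ in $\Lambda$. For in that case some other $b\in\tau$ lies in the block of $a$ and $a'$, and the link of $\tau\setminus\{a,b\}$ is the $3$-cycle $aba'$. By (\ref{full}), $K\to\Lambda[L]$ is therefore a local isomorphism. It is a covering of a ball or sphere of dimension at least two, hence an isomorphism.

Finally let $\dim K=1$. By (\ref{full}), the two neighbors of an interior vertex $b$ either form a block, or form a block together with $b$. So if the claim fails, then $K$ maps into the $3$-cycle on one block or the $4$-cycle on two blocks of size two. In that case $C(T)$ is the product of a two-dimensional cone and another cone, and the sheet is the product of a curve and that other cone.

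Now let $z$ vary along a ridge, and consider the sheet at $\psi(z)$ containing $z$. By the product structure, the set of $z$ at which the claim fails is open. The set at which it holds is also open, as the nerves of nearby sheets are components of full subcomplexes. The latter set contains the boundary of the ridge, where $\dim K\geq 2$. This boundary is nonempty, so the claim holds along the whole ridge.

\smallskip
{\it Step 4: The limit.} By Step 3, each sheet is the boundary of $\{x_t\leq\eps\textrm{ for }t\in L\}$. This is the {\it $\eps$-thickening} of $P=\{x_t=0\textrm{ for }t\in L\}$. Let $Q$ be the space of pairs consisting of a point and a sheet at it, that is, the quotient of $\Sigma_u$ which collapses the components of the fibers of $\psi$. The points of $Q$ near $(x,K)$ are given by a point $y\in P$ and a component of the full subcomplex on the directions of $L$ which persist at $y$. Thus $Q$ is locally:
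\begin{enumerate}
\item $\partial P$, if $P$ has codimension $0$;
\item the double of $P$ along $\partial P$, if $P$ has codimension $1$;
\item $P$, if $P$ has codimension at least $2$.
\end{enumerate}
In case (2) we call $(x,K)$ a {\it fold}. The nearby folds are the points over $\partial P$, and the other nearby points are of type (1).

Type (3) is an open and closed condition. If it occurs, then $Q$ is a convexly immersed convex manifold, and its $\eps$-thickening fills $\Sigma_u$. If only type (1) occurs, then $Q$ is the desired hypersurface $\Sigma_{u_0}$. Its depth is at least $|L|=\dim K+1$, so it has a point of depth at least $3$.

Suppose then that there is a fold. Its nerve has an edge, which comes from a ridge. The points of this ridge mapping to folds form an open and closed set, so there is a fold with $\dim K\geq 2$. Counting the directions outside $L$ in the blocks which meet $L$ shows that $P$ has at least $\dim K$ free directions. So this fold is a corner of $P$.

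Let $A$ be the disjoint union of the facets of $Q$, cut along the folds. It is convexly immersed with codimension one, and each fold has two preimages $a,a'\in A$. Let $Z$ be the component of $A\times_XA$ containing the pair $(a,a')$ for the corner just found. Pairs coming from folds form an open and closed subset of $\partial Z$. By Lemma \ref{split}, they form all of $\partial Z$.

Hence both projections $Z\to A$ are coverings onto components of $A$. They have degree one, because a preimage of a fold determines the other. So $Z$ defines an involution $\iota$ over $X$ of one or two components of $A$, whose entire boundary consists of folds. These components make up an open and closed subset of $Q$, so they are all of $A$. The involution is free, since $Z$ is disjoint from the diagonal. The $\eps$-thickening of $A/\iota$ fills $\Sigma_u$.
\end{proof}

\section{Coordinates on a cubical fullerene}

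In this section, $X$ is a simply connected cubical fullerene of dimension $d\geq 2$. Any local isomorphism from a compact connected space to $X$ is a covering, and hence an isomorphism.

\begin{definition}
Let $t$ be a direction at $x$, lying in the block $b$. It persists along the boundary of $\{x_t=0\}$. So the pairs $(x,t)$ form a disjoint union of convex hypersurfaces, called {\it leaves}, with depth $|b|-1$ at $(x,t)$. A leaf is {\it regular} if its depth is $1$ everywhere, and {\it critical} otherwise.

Similarly, the pairs $(x,b)$ form a space, locally the set where at least two coordinates of $b$ vanish. Its components are {\it wall systems}. Each leaf lies in one wall system. Either a wall system is a regular leaf, or all of its leaves are critical, and then we call it {\it critical}.
\end{definition}

Pushing a leaf in its direction $t$ gives parallel regular leaves $H$. If we push $H$ both ways until it becomes critical, we get an immersion $H\times[0,\ell]\to X$, called a {\it slab}. The pushing stops, as otherwise $H\times\R$ would cover $X$. The two {\it ends} of the slab are critical leaves whose directions point into it. They lie in the skeleton, so $\ell$ is an integer. Every direction at every point of $X$ points into exactly one slab.

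\begin{lemma}\label{tiling}
Let $c$ be a wall system, and suppose a filling is given for each of its leaves. Let $F$ be the disjoint union of the fillings. Then each $x\in X$ satisfies one of the following:
\begin{enumerate}
\item No block at $x$ lies in $c$, and $x$ has one preimage in $F$, which is interior.
\item Exactly one block $b$ at $x$ lies in $c$, and the preimages of $x$ in $F$ are the boundary points $(x,t)$ for $t\in b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the boundary points $(x,t)$ and $(x,t')$ of $F$ whenever $t$ and $t'$ lie in one block $b$. The regions $\{x_t=0\}$ for $t\in b$ then fit together into a neighborhood of $x$. So the quotient, which is connected, maps to $X$ by a local isomorphism, hence by an isomorphism.
\end{proof}

\begin{definition}
A cubical map $f\colon X\to B$ onto a convex manifold is a {\it coordinate} if it has connected fibers and the following local form near each $x$. Every direction $t$ at $f(x)$ is either {\it lifted}, meaning that it is identified with a direction at $x$ and $f(y)_t=y_t$, or {\it locked}, meaning that $f(y)_t=0$ for all $y$ near $x$. Distinct directions have distinct lifts, and each block at $f(x)$ lifts to a whole block at $x$. So only free directions can be locked.
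\end{definition}

The definition makes sense for any convex manifold $X$, and compositions of coordinates are coordinates. We only need $\dim B\leq 2$. A {\it side} $\sigma$ of $B$ is an endpoint of an interval, a boundary arc between consecutive corners, or a boundary circle without corners. The fiber product $F_\sigma=X\times_B\sigma$ is a connected convex manifold, convexly immersed in $X$ with full dimension. Its boundary consists of the pairs $(x,t)$ where $t$ lifts the inward normal of $\sigma$. It is connected, being parallel to the preimage of a push-off of $\sigma$. So $F_\sigma$ fills a single leaf, the {\it leaf of $\sigma$}.

\begin{lemma}\label{interval}
If both ends of a slab $H\times[0,\ell]$ have fillings, then projection to $[0,\ell]$ extends to a coordinate $X\to[0,\ell]$.
\end{lemma}

\begin{proof}
Attach the two fillings to the slab. The result maps to $X$ by a local isomorphism, so it is $X$. Map each filling to the corresponding endpoint.
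\end{proof}

We now treat the critical leaves to which Proposition \ref{filling} does not apply.

\begin{definition}
A {\it frame} is a triple $(x,j,j')$, where $j,j'$ span an edge of the link of $x$. Both directions persist as $x$ moves in the link of this edge. So the frames form a disjoint union of closed connected convex manifolds $S$ of dimension $d-2$. If $j,j'$ share a block at one point of $S$, they do so at all points. We call $S$ an {\it axis} if they share a block of size exactly three at all points.
\end{definition}

Following a block of size at least three, we see that a critical leaf either contains an axis or has a point of depth at least $3$.

By a {\it surface} we mean a connected two-dimensional convex manifold $D$ tiled by unit squares. Its {\it cone points} are the interior vertices of valence $3$. By Gauss--Bonnet, the number of cone points plus the number of corners is $4\chi(D)$. A {\it line} is a maximal interior geodesic parallel to the edges which avoids the cone points, and a {\it strip} is a maximal family of parallel lines. Each end of a strip is a side or contains a cone point. If $D$ has a cone point, then every strip has a cone point on one of its ends, for otherwise the strip would cover $D$.

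\begin{proposition}\label{surface}
Every axis $S$ determines a coordinate $f\colon X\to D$ onto a sphere or a disk, with $S$ lying over a cone point. The axes over the other cone points determine the same coordinate. The leaves of the sides of $D$ are critical. If $D$ is a monogon, then the leaf of its side has a point of depth at least $3$.
\end{proposition}

\begin{proof}
{\it Step 1: The surface.} Moving in the two directions of the frame gives an immersion $[0,1]^2\times S\to X$. Consider an edge of the square, with inward normal $j$. Over an interior point of the edge and a point $y\in S$, the block of $j$ is $\{j\}\cup J$, where $J$ is either a block of $S$ at $y$ or a single direction not belonging to $S$. If $J$ is a singleton for all $y$, the immersion continues across the edge to another square. Otherwise we declare the edge to be a boundary edge. We repeat this, identifying two squares when they give the same map of $[0,1]^2\times S$ up to a symmetry of the square. The result is a finite square complex $D$ with a map $\Phi\colon D\times S\to X$. Each square determines its neighbors. So at every vertex of every square, $\Phi$ identifies $S$ with a component of the space of frames.

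Consider such a frame $(j,j')$. There are two cases.
\begin{enumerate}
\item The blocks are $\{j\}\cup J$ and $\{j'\}\cup J'$. The vertex lies in $4$, $2$, or $1$ squares, according as both, one, or neither of $J$, $J'$ is a singleton for all $y$. In the last case we call it a {\it plain corner}.
\item There is one block $\{j,j'\}\cup J$. If $J$ is a singleton for all $y$, the vertex is a cone point. Otherwise it is a corner, which we call {\it singular}.
\end{enumerate}
So $D$ is a surface with a cone point, and $\Phi$ is a local isomorphism over its interior. If $D$ is closed, then $X=D\times S$, so $D$ is a sphere and we are done. Otherwise $D$ is a disk.

Along a side, the set $J$ at a given $y$ is constant, and for some $y$ it is a block of $S$. If $D$ is a monogon, then the two normals $j,j'$ at its corner are both normals of its one side, so they share a block with this $J$. This block has size at least four.

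\smallskip
{\it Step 2: Filling the fiber over a side.} Let $\sigma$ be a side. Consider a strip perpendicular to $\sigma$. One of its ends contains a geodesic $\delta$ from a cone point $p$ to an interior point $s$ of $\sigma$, with no other cone points on it. Let $t$ be a normal direction of $\delta$, and let $A$ be the facet of the leaf of $t$ which contains $\delta\times S$. By Step 1, $\{p\}\times S$ is a boundary component of $A$. The rest of $\delta\times S$ maps to the interior of $A$.

We claim that $\delta\times S\to A$ is injective. If not, consider the first point $p'$ of $\delta$ such that the map on $[p,p']\times S$ is not injective. Two points with the same image must both lie over $p'$. Their backward directions along $\delta$ are distinct and do not span a square, or injectivity would have failed earlier. So these directions form a block of size two. The set of such points is open and closed in $\{p'\}\times S$. Thus $[p,p']\times S$ maps onto $A$, and $A$ is an interval bundle with fibers along $\delta$. This is impossible, because over $s$ the backward direction lies somewhere in a block of size at least three.

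Removing the collar $\delta\times S$ from $A$ leaves a convex manifold $S^+$, locally equal to $\{x_j=0\}$ near its boundary component $\{s\}\times S$. This component has corners, where $|J|\geq 2$. So $\partial S^+=S$ by Lemma \ref{split}.

\smallskip
{\it Step 3: Sliding.} Push $S^+$ along $\sigma$. On arriving at another interior point of $\sigma$, let $Z\subset S^+$ be the locus where the backward direction lies in a block of size at least three. It is compact and disjoint from $\partial S^+$. If it were nonempty, then cutting along $Z$ would produce a convex manifold with a corner and disconnected boundary, contrary to Lemma \ref{split}. So the pushing continues, and gives an immersion $\sigma\times S^+\to X$.

At a singular corner, the backward direction lies in the block $\{j,j'\}$ at interior points of $S^+$ near the boundary. By the same argument, it lies in a block of size two throughout the interior. So we can turn the corner and push the same $S^+$ along the next side. If there is no plain corner, we return to our starting point with an immersion of $S^+$ into a leaf which agrees with the original one near $\partial S^+$, and hence everywhere. In all cases, we have one $S^+$ for each maximal part of $\partial D$ free of plain corners.

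At a plain corner, two such manifolds arrive. Their union along $S$ is a convex hypersurface, with inner region $\{x_j=x_{j'}=0\}$ near $S$. Its depth along $S$ is $|J|+|J'|$, which is somewhere at least $3$. So it has a filling, by Proposition \ref{filling}.

\smallskip
{\it Step 4: The coordinate.} Glue together $D\times S$, the pieces $\sigma\times S^+$, and the fillings at the plain corners. Near a side, the first two pieces are $\{\min_Jx=0\}$ and $\{x_j=0\}$. Near a singular corner, the pieces are $\{\min_Jx=0\}$, $\{x_j=0\}$, and $\{x_{j'}=0\}$. Near a plain corner, they are the four products of the two decompositions for $j$ and $j'$. So the glued space maps to $X$ by a local isomorphism, and is therefore $X$. Let $f$ be the projection to $D$, with each filling sent to its corner. These local descriptions show that $f$ is a coordinate. The remaining assertions follow from Step 1.
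\end{proof}

Most disks can be broken down further.

\begin{lemma}\label{disks}
Let $D$ be a disk with a cone point.
\begin{enumerate}
\item If $D$ has at least two corners, every strip is embedded, and projection across it extends to a coordinate $D\to[0,\ell]$.
\item If $D$ has no corners, the same holds for the strip along $\partial D$. The rest of $D$ is a disk $K$ with at least one corner, its {\rm core}. Collapsing that strip is a coordinate $D\to K$, and the other strips of $D$ are the preimages of the strips of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gauss--Bonnet, a line which is closed or crosses itself contains a loop enclosing at least three cone points. In case (1) there are at most two, so all lines are simple arcs. Two lines of one strip cannot cross, since each would then cross every line of the strip, including itself. In case (2), a line parallel to $\partial D$ cannot cross the strip, as it would then reach $\partial D$.

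So in both cases the open strip is embedded. The strip occupies an angle $\pi$ at each point of its ends. A self-contact would therefore extend along a geodesic up to a cone point, where only $3\pi/2$ is available. Thus the closed strip is embedded, and it leaves a corner of angle $\pi/2$ at each cone point it meets. The assertions follow.
\end{proof}

\section{The graph of a cubical fullerene}

We first identify the complexes $X(G)$. Note that $X(G)$ is the product of the complexes of the connected components of $G$.

\begin{proposition}\label{sphere}
For any decorated graph, $X(G)$ is a closed convex manifold. If $G$ is connected of genus $g$, then $X(G)$ is a sphere of dimension $g-1$, and is empty when $g=0$.
\end{proposition}

\begin{proof}
At a point of the ambient product, each free direction is attached to a vertex of $G$. Requiring that $v$ be occupied turns the free directions attached to $v$ into a block if there are at least two, and deletes the direction if there is only one. This proves the first claim.

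Let $e$ be an edge with distinct endpoints $u,v$. Delete $e$ and impose the conditions at all vertices other than $u,v$. We get a convex manifold whose boundary is $A_u\cup A_v$, where $A_u$ and $A_v$ are the loci where $u$ and $v$ are occupied. These are manifolds with common boundary $A_u\cap A_v$. Their union is $X(G/e)$, while
$$X(G)=A_u\,\cup\,\big((A_u\cap A_v)\times[0,\ell_e]\big)\,\cup\,A_v.$$
So contracting $e$ does not change the homeomorphism type. When only one vertex is left, $X(G)$ is the boundary of a ball of dimension $g$.
\end{proof}

Now let $X$ be a simply connected cubical fullerene, and let $f\colon X\to B$ be one of the coordinates of Proposition \ref{surface} or its composition with the projection to a core. The preimage of a strip of $B$ is a slab, and we say that this slab {\it belongs} to $B$. A direction is lifted by $f$ exactly when it points into such a slab.

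Being the lift of a block of $B$ is an open and closed condition on pairs $(x,b)$. If it holds on a wall system, we call that wall system, and its leaves, {\it internal} to $B$. A critical wall system internal to a surface $D$ of Proposition \ref{surface} has blocks of size at most three, and its axes determine $D$. A slab belongs to $B$ if and only if one of its ends is internal to $B$.

\begin{definition}\label{chosen}
The {\it factors} of $X$ are:
\begin{enumerate}
\item each surface $D$ of Proposition \ref{surface} which is a sphere;
\item each $D$ which is a monogon, and each core which is a monogon;
\item an interval $[0,\ell]$ for each slab not belonging to a factor (1) or (2).
\end{enumerate}
\end{definition}

\begin{lemma}\label{unique}
Each factor is a coordinate on $X$, and each slab belongs to exactly one factor.
\end{lemma}

\begin{proof}
Consider a slab as in (3). If neither end contains an axis, then both ends have a point of depth at least $3$. So Proposition \ref{filling} and Lemma \ref{interval} give the coordinate. Otherwise the slab belongs to a surface $D$, which is neither a sphere nor a monogon. Its strip is not the preimage of a strip in a monogon core. So Lemma \ref{disks} gives the coordinate, by composition.

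Suppose that a slab belongs to factors $B,B'$ of type (1) or (2), coming from distinct surfaces $D,D'$. It has an end internal to $B'$. This end has blocks of size at most three and is not internal to $D$. In particular it is not internal to $B$, so $B$ is a monogon and the end is the leaf of its side. If $B=D$, that leaf has a block of size at least four. If $B$ is the core of $D$, that leaf is internal to $D$. Both are contradictions.
\end{proof}

\begin{definition}
The vertices of the decorated graph $G(X)$ are the critical wall systems which are not internal to a factor of type (1) or (2). Its edges are the factors of type (3), and its monogons are the factors of type (2). Each side of a factor is attached to the wall system containing its leaf.
\end{definition}

This makes sense by Lemma \ref{unique}. The direction of the leaf of a side is lifted by only one factor, where it is free, so its wall system is not internal to any factor. Conversely, let $(x,t)$ lie on a leaf of a vertex $v$. Then $t$ is lifted from a direction of a unique factor. That direction is free, since $v$ is critical and not internal. So the leaves of $v$ correspond bijectively to the sides attached to $v$.

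\begin{theorem}\label{simply}
Let $X$ be a simply connected cubical fullerene, with factors $D_1,\dots,D_r$ of type {\rm (1)}. The coordinates define an isomorphism
$$X\to D_1\times\cdots\times D_r\times X(G(X)).$$
Every component of $G(X)$ is admissible, of genus at least $3$.
\end{theorem}

\begin{proof}
Let $f$ be the map to the product of all factors, and let $x\in X$. By Lemma \ref{unique}, the directions at $x$ correspond bijectively to the lifted directions at $f(x)$. A block at $x$ which does not lie in a vertex of $G(X)$ is the lift of a block of one factor.

For a vertex $v$, apply Lemma \ref{tiling} to the fillings $F_\sigma$ of the sides attached to $v$. The preimages of $x$ in these fillings are the free directions at $f(x)$ attached to $v$. So either there is just one such direction and it is locked, or there are several and they lift to a block. Thus $v$ is occupied. Comparing with the proof of Proposition \ref{sphere}, we see that $f$ is a local isomorphism to the stated target.

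Each component of $G(X)$ carries a non-constant coordinate, so it has genus at least $2$. The target is therefore a connected product of spheres, and $f$ is a finite covering. As $X$ is simply connected, no circle occurs and $f$ is an isomorphism.

Each vertex carries a block of size at least three, so it has valence at least $3$. The fiber over an interior point of an edge $e$ is the product of the $D_i$ with the complex of $G(X)\setminus e$. It is connected, so no component of $G(X)\setminus e$ has genus one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\widetilde X$ be the universal cover. Its non-singular part is a flat manifold whose fundamental group is generated by meridians of faces of valence $3$. The holonomy of each meridian is a quarter turn of a coordinate plane. So the parallel vector fields are spanned by some number $k$ of coordinate directions. These lie in blocks of size two everywhere, since a direction in a larger block is rotated by a meridian. Pushing along them gives an isomorphism $\widetilde X=\R^k\times X_0$ of cubical complexes.

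The space $X_0$ has no parallel vector field, so by the splitting theorem it contains no line. The deck group preserves the product and acts cocompactly on $X_0$. A non-compact space with a cocompact isometry group contains a line, so $X_0$ is compact. Now apply Theorem \ref{simply}. Finally, a subgroup of finite index in the deck group acts trivially on $X_0$ and by translations on $\R^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijection}]
A sphere is not a product of several spheres, so surjectivity follows from Theorem \ref{simply}. For injectivity, let $G$ be admissible of genus $g\geq 4$. We show that $G(X(G))\simeq G$.

First, the preimage of an interior point of an edge $e$ is $X(G\setminus e)$, which is connected by admissibility. The preimage of an interior point of a monogon $M$ is the connected sphere $S=X(G\setminus M)$. Every component $Y$ of the fiber over a boundary point of $M$ meets $S$, since otherwise $\partial M\times Y$ would be a component of $X(G)$. So the preimage of each line of $M$ is connected too.

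Next, fix a vertex $v$. A genus zero component of $G\setminus v$ is joined to $v$ by at least three edges, and by exactly three only if it is a single trivalent vertex. All of its vertices can be occupied using any one of these edges. A component of positive genus needs no outside edge. Hence there is a point of $X(G)$ at which any two given edges at $v$ occupy $v$, while all monogons at $v$ are at their corners. The same holds for three edges, unless they lead to one trivalent vertex.

If $v$ has no monogon, it meets at least three distinct edges, by admissibility and $g\geq 4$. They can be chosen not to lead to one trivalent vertex, again as $g\geq 4$. So in all cases $v$ carries a block of size at least three. Moreover, the leaves of any two sides attached to $v$ share a block, except for the two ends of a loop, which both share a block with a third. So $v$ gives a single critical wall system. It follows that the slabs of $X(G)$ are the edges of $G$ and the strips of its monogons.

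Let $M$ be a monogon attached to $v$. Its cone points give axes, and we compute their surface $D\supset M$. If $v$ has valence at least $4$, then two further directions can occupy $v$ at once. Here we use that $G$ does not consist of $M$ and one loop. So $D=M$. If $v$ has valence $3$, it meets a single edge $e$. Then $D$ continues across $\partial M$ through the annulus $\partial M\times[0,\ell_e]$, and stops at the other end of $e$, which is critical. So $M$ is the core of $D$. In both cases $M$ is a factor of type (2).

Conversely, in a factor of type (2), the lines parallel to the side cross themselves near the corner. The corresponding slab is not an edge of $G$, so it belongs to a monogon of $G$. By Lemma \ref{unique}, that monogon is the given factor. There are no factors of type (1), because $X(G)$ is a sphere of dimension at least three. So the factors of type (3) are the edges of $G$, and the vertices and incidences agree.
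\end{proof}

\begin{remark}
There are eight admissible graphs of genus $3$ without monogons. With unit lengths, they give square-tiled spheres with $6$, $12$, $12$, $14$, $20$, $22$, $30$, and $32$ squares, whose lines are simple. This agrees with the theorem of Deza and Shtogrin \cite{ds} that there are exactly eight irreducible octahedrites with simple central circuits. The graphs do not exhaust the square-tiled spheres, so Theorem \ref{bijection} fails for $d=2$.
\end{remark}

\section{Enumeration}

It remains to list the monogons and to count lattice points.

\begin{proposition}\label{monogons}
Every monogon is obtained from a unique disk $K$ in Table \ref{table}, with a marked corner, as follows: Attach a strip of width $w\geq 1$ along $\partial K$, starting and ending at the marked corner, and fill in a $w\times w$ square there. If $s$ is the sum of the widths of the strips of $K$, then the monogon has perimeter $\ell_M$ and area $A_M$ given by
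$$\ell_M=2(s+w),\qquad A_M={\rm area}(K)+2sw+w^2.$$
\end{proposition}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
$K$ & Widths of strips & Area \\
\hline
rectangle & $b,e$ & $be$ \\
triangle & $b,e,f$ & $be+bf+ef$ \\
bigon & $a,b,e$ & $2ab+(a+b)e$ \\
bigon & $a,b,e,f$ & $2ab+(a+b)(e+f)+ef$ \\
\hline
\end{tabular}
\vspace{4pt}
\caption{Disks with at least two corners. The widths are arbitrary positive integers.}
\label{table}
\end{table}

\begin{proof}
Push the boundary of the monogon inward until it first meets a cone point. The curve cannot shrink to a point before this, as that would give a cone angle $\pi/2$. The swept annulus occupies an angle $\pi$ at each point of its inner boundary, and $3\pi/2$ at the one corner. A self-contact would extend along a geodesic segment whose endpoints are cone points or that corner. At least one endpoint would involve two sheets meeting at a cone point or at the corner, and there is no room for this. So the annulus is embedded, and its corner is not at a cone point, as this would also force a self-contact. What remains is a disk $K$ with the marked corner and at least one other.

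A disk with four corners has no cone points, and is a rectangle. In a disk with two or three corners, remove the strip along one side, using Lemma \ref{disks}. The number of corners increases. So a triangle is a $b\times e$ rectangle with a strip of width $f$ along two adjacent sides. A bigon is obtained by attaching a strip of width $a$, either along three sides of a rectangle or along two sides of a triangle. This gives the table. Each strip of $K$ meets $\partial K$ twice, so $K$ has perimeter $2s$.
\end{proof}

So a monogon has three, four, or five strips, and belongs to one of four families. The choice of marked corner only renames the widths.

\begin{definition}
A {\it type} is an admissible decorated graph $G$ in which all edges have length $1$ and all strips of monogons have width $1$. Let $p(G)$ be the total number of edges and strips, and let ${\rm Sym}(G)$ be the group of their permutations induced by automorphisms of $G$.

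A {\it selection} chooses for each vertex an incident half-edge or monogon, without using both halves of any edge. For lengths and widths $x\in\R_{>0}^{p(G)}$, put
$$P_G(x):=\sum_{\textrm{selections}}\ \prod_{e\textrm{ unused}}\ell_e\prod_{M\textrm{ unused}}A_M\prod_{M\textrm{ used}}\ell_M.$$
\end{definition}

In genus $d+1$, this polynomial is homogeneous of degree $|E|+2m-|V|=d$, with non-negative coefficients. The valence condition $2|E|+2m\geq 3|V|$ gives $|E|+4m\leq 3d$, so there are finitely many types.

\begin{theorem}\label{formula}
For $d\geq 3$,
$$\sum_n\CF_d(n)\,q^n=\sum_{\substack{\textrm{\rm types }G\\ \textrm{\rm of genus }d+1}}\ \sum_{x\in\Z_{>0}^{p(G)}/{\rm Sym}(G)}q^{P_G(x)}.$$
\end{theorem}

\begin{proof}
Admissible decorated graphs correspond to pairs consisting of a type and an orbit of $x$. In the interior of a top cube of $X(G)$, each vertex is occupied in exactly one way. So the number of cubes is $P_G(x)$. Now apply Theorem \ref{bijection}.
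\end{proof}

For the asymptotics, we bound $P_G$ below by monomials. For a set $U$ of vertices, let $E(U)$ and $m(U)$ be the numbers of edges and monogons incident to $U$, and put
$$r(U):=E(U)+2m(U)-|U|.$$

\begin{lemma}\label{monomial}
Give the variables $x_i$ weights $\theta_i\in(0,2/5]$, such that no strip carries more than half of the total weight $\theta(M)$ of its monogon. Suppose that for each $U$, the edges and monogons incident to $U$ have total weight at most $r(U)$. Then
$$P_G(x)\geq\textstyle\prod_ix_i^{\theta_i}$$
whenever all $x_i\geq 1$. If $\sum\theta_i=d$, this holds for all positive $x$.
\end{lemma}

\begin{proof}
Give an edge the capacity $1-\theta_e$ and a monogon the capacity $2-\theta(M)$. The hypothesis is Hall's condition. So each vertex can distribute a unit mass among its edges and monogons, without exceeding these capacities. Let $\phi(e)\leq 1$ and $\phi(M)\leq 1$ be the masses received. Since the bipartite matching polytope has integral vertices, this distribution is a convex combination of selections. As $P_G$ is at least each of its terms,
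$$P_G\geq\prod_e\ell_e^{1-\phi(e)}\prod_MA_M^{1-\phi(M)}\ell_M^{\phi(M)}.$$

By Proposition \ref{monogons}, $\ell_M$ is at least the largest width in $M$, and $A_M$ is at least the product of the two largest. Put $\lambda_i=\theta_i/\theta(M)\leq 1/2$. Then $\ell_M\geq\prod x_i^{\lambda_i}$ and $A_M\geq\prod x_i^{2\lambda_i}$. So $P_G$ is at least a monomial of total degree $d$ in which each $x_i$ has exponent at least $\theta_i$. Both claims follow.
\end{proof}

The following is the precise form of Theorem \ref{asymptotic}.

\begin{theorem}\label{main}
Let $d\geq 3$ and $\beta=3+\lceil d/2\rceil/d$. Then $\sum_{n\leq N}\CF_d(n)\sim c_dN^\beta$, with
$$0<c_d=\sum_G\frac{{\rm Vol}\{x\in\R_{>0}^{p(G)}\,|\,P_G(x)\leq 1\}}{|{\rm Sym}(G)|}<\infty.$$
The sum is over the trivalent types of genus $d+1$ which have $\lceil d/2\rceil$ monogons, each with five strips.
\end{theorem}

\begin{proof}
Let $p(U)\leq E(U)+5m(U)$ be the number of variables incident to a nonempty set $U$, and let $j$ be the number of edges leaving $U$. The valence condition gives $2E(U)-j+2m(U)\geq 3|U|$, so
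$$p(U)\leq 3r(U)-j+m(U).$$
If $U\neq V$, then $j\geq 1$ and $E(U)\geq|U|$, because $G$ is connected. Thus $2m(U)\leq r(U)$, and
\begin{equation}\label{proper}
p(U)<\tfrac72\,r(U)\leq\beta\,r(U).
\end{equation}
If $U=V$, then $r(U)=d$ and $2m\leq d+1$, so
$$p(G)\leq 3d+\lceil d/2\rceil=\beta d.$$
Equality holds exactly for the types in the statement. Such types exist. For odd $d$, take a tree with $(d+1)/2$ leaves and trivalent inner vertices. For even $d$, take a cycle with $d/2$ pendant edges. In both cases attach a monogon to each leaf.

Suppose $p(G)<\beta d$. By (\ref{proper}), Lemma \ref{monomial} applies with all weights equal to some $\theta$ slightly larger than $1/\beta$. The number of $x$ with $P_G(x)\leq N$ is then $O(N^{1/\theta}\log^{p(G)}N)=o(N^\beta)$.

Suppose $p(G)=\beta d$. By (\ref{proper}), the lemma applies to all weights close to $(1/\beta,\dots,1/\beta)$ with sum $d$. So for some $\eta>0$,
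$$P_G(x)\geq\Big(\prod_ix_i\Big)^{1/\beta}\Big(\frac{\max x_i}{\min x_i}\Big)^{\eta}.$$
Write $\log x_i=s+z_i$ with $\sum z_i=0$, and integrate first over $s$. This bounds the volume of $\{P_G\leq 1\}$ by a multiple of
$$\int e^{-\beta\eta\,(\max z_i-\min z_i)}\,dz<\infty.$$

Since $P_G$ is increasing in each variable, the number of positive integer points with $P_G\leq N$ is at most the volume of $\{P_G\leq N\}$, which is ${\rm Vol}\{P_G\leq 1\}\,N^\beta$. Riemann sums over compact subsets avoiding the hyperplanes $x_i=x_j$ give the matching asymptotic lower bound. They also show that almost all of these points have trivial stabilizer in ${\rm Sym}(G)$. The result now follows from Theorem \ref{formula}.
\end{proof}

\begin{example}
For $d=3$, only one type contributes to $c_3$: two monogons $M,M'$ joined by an edge of length $\ell$. It has eleven variables, $|{\rm Sym}(G)|=8$, and
$$P_G=A_M\ell_{M'}+A_{M'}\ell_M+\ell\,\ell_M\ell_{M'}.$$
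So almost every cubical fullerene on $S^3$ is the boundary of a product of two square-tiled disks.
\end{example}

\begin{example}
We compute the series in the introduction. One vertex with four loops has $P_G=2(abc+abd+acd+bcd)$, where $a,b,c,d$ are the lengths. Its values below $30$ are $8$, $14$, $20$, $24$, $26$. The six admissible graphs with two vertices and no monogons give $18$, $20$, $20$, $22$, $22$, $24$ at unit lengths, and the first also gives $28$. Types with three or more vertices and no monogons have at least $36$ cubes. The smallest example with a monogon has $30$.
\end{example}

\begin{remark}
Our definition excludes faces of valence $1$ or $2$, whose links are not simplicial. The corresponding degenerate tilings of $S^2$ are part of Thurston's theorem. We have not classified their analogues in higher dimensions.
\end{remark}

\end{document}
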